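# The Brunn–Minkowski inequality for dual quermassintegrals holds exactly up to $q=n+2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Brunn–Minkowski inequality for the $q$-th dual quermassintegral of origin-symmetric convex bodies in $\mathbb R^n$ for all $n<q\le n+2$, with its equality cases. Together with known results, this shows that for $q>0$ the inequality holds if and only if $q\le n+2$. We deduce uniqueness in the even $L_p$ dual Minkowski problem for $p\ge1$ and $n<q\le n+2$. The proof combines Putterman's local-to-global method for polytopes with a localization lemma that reduces the problem to the plane.

## 1. Introduction

Let $n\ge2$, and let $\mathcal K_e^n$ be the class of origin-symmetric convex bodies in $\mathbb R^n$. Write $h_K$ and $\rho_K$ for the support and radial functions of $K$. For $q>0$, the $q$-th dual quermassintegral is
$$\widetilde V_q(K)=\frac1n\int_{S^{n-1}}\rho_K^q=\frac qn\int_K|x|^{q-n}\,dx .$$
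A problem going back to Lutwak asks for which $q$ one has
$$\widetilde V_q(K+L)^{1/q}\ge \widetilde V_q(K)^{1/q}+\widetilde V_q(L)^{1/q}\qquad\text{for all }K,L\in\mathcal K_e^n. \tag{1}$$

### Previous results

The case $q=n$ is the classical Brunn–Minkowski inequality. Sadovsky and Zhang [SZ] proved (1) for $0<q\le n$ and posed the problem for $q>n$. Li, Wan and Zhang [LWZ] showed the following.

- Without symmetry, the inequality fails for every $q>n$. With symmetry, it fails for $q>n+2$.
- It holds at $q=n+2$, by Hadwiger's inequality for the polar moment of inertia [H].
- It holds for $q\le n+1$ if both bodies are unconditional.

For general symmetric bodies, this left the whole interval $n<q<n+2$ open. The planar problem is the subject of the recent preprint [T]. We do not use that work, and we claim no priority for $n=2$.

For $L_p$ versions and related uniqueness questions, see [XZ, CTW, XY]. The recently announced logarithmic Brunn–Minkowski theorem [O] does not transfer to $q>n$, since every $L_p$ version of (1) with $p<1$ is then false (Section 6). We do not use that theorem.

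### Results

For $s>0$ and a nonzero positive semidefinite matrix $\Sigma$, put
$$w_\Sigma(x)=\langle\Sigma x,x\rangle^{s/2},\qquad \mu_\Sigma(K)=\int_K w_\Sigma(x)\,dx .$$

**Theorem 1.** *Let $0<s\le2$. For every nonzero positive semidefinite $\Sigma$ and all $K,L\in\mathcal K_e^n$,*
$$\mu_\Sigma(K+L)^{\frac1{n+s}}\ge\mu_\Sigma(K)^{\frac1{n+s}}+\mu_\Sigma(L)^{\frac1{n+s}},$$
*with equality if and only if $K$ and $L$ are dilates. In particular, (1) holds for $n<q\le n+2$, with equality only for dilates.*

The main new content is the range $n<q<n+2$ in every dimension $n\ge3$, including the equality cases without regularity assumptions. With [SZ] and [LWZ], it follows that **for $q>0$, inequality (1) holds if and only if $q\le n+2$.**

For $p>0$, the $L_p$ combination of $K$ and $L$ is
$$(1-t)\cdot K+_pt\cdot L=\{x:\langle x,u\rangle\le((1-t)h_K(u)^p+th_L(u)^p)^{1/p}\ \text{ for all }u\in S^{n-1}\}.$$
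The dual curvature measure $\widetilde C_q(K,\cdot)$ of [HLYZ] is the image of $\frac1n\rho_K^q(u)\,du$ under the map sending $u$ to the outer unit normal at $\rho_K(u)u$. The $L_p$ dual Minkowski problem [LYZ] prescribes the measure $\widetilde C_{p,q}(K,\cdot)=h_K^{-p}\,\widetilde C_q(K,\cdot)$.

**Theorem 2.** *Let $n<q\le n+2$ and $p>0$. Each of the following statements holds for all $K,L\in\mathcal K_e^n$ if and only if $p\ge1$.*

*(a) $\widetilde V_q((1-t)\cdot K+_pt\cdot L)^{p/q}\ge(1-t)\widetilde V_q(K)^{p/q}+t\widetilde V_q(L)^{p/q}$ for all $t\in[0,1]$.*

*(b) If $\widetilde C_{p,q}(K,\cdot)=\widetilde C_{p,q}(L,\cdot)$, then $K$ and $L$ are dilates, and $K=L$ when $p\ne q$.*

*For $p=1$ and $q>n+2$, both statements fail.*

Theorem 1 also has a consequence that needs no symmetry. Put $I_s(K)=\int_K\int_K|x-y|^s\,dx\,dy$. Up to a constant, this is the chord integral of order $n+1+s$.

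**Corollary 3.** *For $0<s\le2$ and arbitrary convex bodies $K,L\subset\mathbb R^n$,*
$$I_s(K+L)^{\frac1{2n+s}}\ge I_s(K)^{\frac1{2n+s}}+I_s(L)^{\frac1{2n+s}},$$
*with equality if and only if $K$ and $L$ are homothetic.*

### Method

Putterman [P] observed that along an $L_p$ path of polytopes with a fixed finite set of normals, the volume is $C^1$ and the combinatorial type changes only finitely often. A second-variation inequality for each type therefore implies a global inequality.

We apply this idea to the measure $|x|^s\,dx$ in the plane. The required local inequality follows from a weighted Wirtinger inequality (Sections 2 and 3). For $s<2$, the argument works with some $p<1$ depending on the eccentricity of the bodies, and this gives the equality cases.

Section 4 lifts the planar result to matrices $\Sigma$ of rank at most two. Section 5 shows that any counterexample would produce one of rank at most two. That step is in the spirit of the extremal approach to localization of Fradelizi and Guédon [FG], but it is carried out within the family of weights $w_\Sigma$.

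**Convention.** Call a measure $\mu=\mu_\Sigma$ *good* if it satisfies the conclusion of Theorem 1, including the equality statement. By homogeneity, this is equivalent to
$$\mu(K)=\mu(L),\quad K\ne L,\quad 0<\lambda<1\quad\Longrightarrow\quad\mu((1-\lambda)K+\lambda L)>\mu(K) \tag{2}$$
for symmetric convex bodies. By the arithmetic–geometric mean inequality, a good measure also satisfies
$$\mu((1-\lambda)K+\lambda L)\ge\mu(K)^{1-\lambda}\mu(L)^\lambda,\quad\text{with equality only if }K=L. \tag{3}$$
On $\mathbb R$, the measure $|x|^s\,dx$ is trivially good.

## 2. A weighted Wirtinger inequality

Write $e_\theta=(\cos\theta,\sin\theta)$. Given a norm on $\mathbb R^2$, put $h(\theta)=\|e_\theta\|$. This function is positive, Lipschitz and $\pi$-periodic. Let $\Lambda(h)$ be the largest constant such that
$$\int_0^\pi h^{-s}\beta'^2\ge\Lambda(h)\int_0^\pi h^{-s}\beta^2$$
for all $\beta\in H^1(\mathbb R/\pi\mathbb Z)$ with $\int_0^\pi h^{-s}\beta=0$.

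**Lemma 4.** *If $0<s<2$, then $\Lambda(h)>s+1$ for every norm on $\mathbb R^2$.*

**Proof.** The constant $\Lambda=\Lambda(h)>0$ is attained by a nonconstant $\beta$ satisfying $(h^{-s}\beta')'=-\Lambda h^{-s}\beta$. Put $A=h^{-s}\beta'$. Then $h^sA'=-\Lambda\beta$, so $A'$ is Lipschitz and
$$(h^sA')'+\Lambda h^sA=0. \tag{4}$$

The function $A$ is $\pi$-periodic and takes both signs. After possibly replacing $A$ by $-A$, there is therefore an interval $(a,b)$ with
$$b-a\le\pi/2,\qquad A>0\text{ on }(a,b),\qquad A(a)=A(b)=0.$$
By (4), $h^sA'$ is strictly decreasing on $[a,b]$. Hence there is $c\in(a,b)$ with $A'>0$ on $[a,c)$ and $A'<0$ on $(c,b]$.

*Step 1: comparison with a supporting line.* Take a supporting line of the unit ball at $e_c/h(c)$. Rotate coordinates so that this line is horizontal and lies above the origin. We may then assume $c\in(0,\pi)$.

On $(0,\pi)$, the function $h(\theta)/\sin\theta=\|(\cot\theta,1)\|$ is a convex function of $\cot\theta$, minimized at $\theta=c$. So it is nonincreasing to the left of $c$ and nondecreasing to the right of $c$.

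Let $I=(a_1,b_1)=(a,b)\cap(0,\pi)$. By (4), almost everywhere on $I$,
$$A''+s\cot\theta\,A'+\Lambda A=s\Big(\cot\theta-\frac{h'}h\Big)A'\ge0. \tag{5}$$

*Step 2: a supersolution.* Let $\alpha=\min(a_1,\pi/2)$, so that $I\subset(\alpha,\alpha+\pi/2)$. Put
$$\Psi(\theta)=\frac{\sin2(\theta-\alpha)}{\sin\theta}=2\cos(\theta-2\alpha)-\frac{\sin2\alpha}{\sin\theta}.$$
Then $\Psi>0$ on $I$. If $a_1=0$ or $b_1=\pi$, then $\alpha\in\{0,\pi/2\}$ and $\Psi=\pm2\cos\theta$. Thus $\Psi$ is always smooth on $\bar I$.

The two expressions for $\Psi$ give, respectively,
$$\Psi''+2\cot\theta\,\Psi'+3\Psi=0,\qquad \Psi''+\Psi=-\frac{2\sin2\alpha}{\sin^3\theta}.$$
Combining these with weights $s/2$ and $1-s/2$ yields
$$\Psi''+s\cot\theta\,\Psi'+(s+1)\Psi=-(2-s)\frac{\sin2\alpha}{\sin^3\theta}\le0. \tag{6}$$

*Step 3: the Wronskian.* Suppose that $\Lambda\le s+1$, and let $W=\sin^s\theta\,(A'\Psi-A\Psi')$. By (5) and (6), almost everywhere on $I$,
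$$\frac{W'}{\sin^s\theta}=(s+1-\Lambda)A\Psi+s\Big(\cot\theta-\frac{h'}h\Big)A'\Psi+(2-s)\frac{\sin2\alpha}{\sin^3\theta}A. \tag{7}$$
All three terms are nonnegative.

At each endpoint of $I$, either $A$ or $\sin\theta$ vanishes. Since $A'(a)>0>A'(b)$, we get $W(a_1)\ge0\ge W(b_1)$. Therefore $W\equiv0$, and all three terms in (7) vanish.

The vanishing of the second term shows that $h/\sin\theta$ is constant on $I$. Since $h>0$, this forces $\bar I\subset(0,\pi)$, so $I=(a,b)$. The vanishing of the third term gives $\sin2\alpha=0$, so $\Psi=\pm2\cos\theta$. Now $W(a)=W(b)=0$ gives $\cos a=\cos b=0$, which is impossible for $0<a<b<\pi$. ∎

The constant $\Lambda(h)$ is unchanged when $h$ is multiplied by a positive number. It is continuous in $h$ for the uniform norm, because
$$\Lambda(h)=\inf_{\beta\text{ nonconstant}}\frac{\int h^{-s}\beta'^2}{\min_{c\in\mathbb R}\int h^{-s}(\beta-c)^2}.$$
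For $\kappa\ge1$, the norms with $1\le h\le\kappa$ form a compact set. Hence, for $0<s<2$,
$$\Lambda_\kappa:=\inf\{\Lambda(h):\max h\le\kappa\min h\}>s+1. \tag{8}$$

## 3. The plane

In this section $0<s<2$, $q=s+2$, $d\nu=|x|^s\,dx$ on $\mathbb R^2$, and $B$ is the unit disc.

### 3.1. The second variation of a polygon

Let
$$P=\{x:\langle x,a_i\rangle\le1,\ i\in\mathbb Z/2N\mathbb Z\}$$
be a symmetric polygon with $2N$ edges, listed counterclockwise, so that $a_{i+N}=-a_i$. Put $h(\theta)=\|e_\theta\|_P$ and $\tau=h'/h$.

The $i$-th edge corresponds to an angular interval $(\theta_{i-1},\theta_i)$. On that interval $h=\langle a_i,e_\theta\rangle$, and so $\tau'=-1-\tau^2$. At $\theta_i$, the function $\tau$ has a jump $j_i>0$. Define
$$m_i=\int_{\theta_{i-1}}^{\theta_i}h^{-q}\,d\theta,\qquad c_i=\frac{h(\theta_i)^{-q}}{j_i},\qquad \mathcal D(z)=\sum_ic_i(z_{i+1}-z_i)^2 .$$
Note that $\sum_i m_i=q\,\nu(P)$.

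For $b$ near $\mathbf 1=(1,\dots,1)$, let $V(b)=\nu\{x:\langle x,a_i\rangle\le b_i\text{ for all }i\}$. In polar coordinates,
$$V(b)=\frac1q\int_0^{2\pi}\Big(\max_i\frac{\langle a_i,e_\theta\rangle}{b_i}\Big)^{-q}d\theta,\qquad \partial_iV(b)=b_i^{q-1}\int_{\theta_{i-1}(b)}^{\theta_i(b)}\langle a_i,e_\theta\rangle^{-q}\,d\theta .$$
Here $\theta_i(b)$ is the solution near $\theta_i$ of
$$\log\langle a_{i+1},e_\theta\rangle-\log\langle a_i,e_\theta\rangle=\log(b_{i+1}/b_i).$$
It is smooth in $b$, and its derivative at $\mathbf 1$ in the direction $z$ is $(z_{i+1}-z_i)/j_i$. Differentiating $\partial_iV$ and summing by parts, we obtain at $b=\mathbf 1$
$$dV(z)=\sum_im_iz_i,\qquad d^2V(z,z)=(q-1)\sum_im_iz_i^2-\mathcal D(z). \tag{9}$$

### 3.2. The local inequality

**Lemma 5.** *For every $\kappa\ge1$ there is $\delta=\delta(s,\kappa)\in(0,1)$ with the following property. If $rB\subset P\subset\kappa rB$ for some $r>0$, and $z_{i+N}=z_i$ for all $i$, then*
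$$\mathcal D(z)\ge(q-1+\delta)\Big(\sum_im_iz_i^2-\frac{(\sum_im_iz_i)^2}{q\,\nu(P)}\Big).$$

**Proof.** Both sides are unchanged when a constant is added to $z$, so assume $\sum m_iz_i=0$. Put $\sigma=s+1=q-1$ and $S=\sum m_iz_i^2$.

Regard $z$ as the step function equal to $z_i$ on $(\theta_{i-1},\theta_i)$. The function $zh^{-q}$ is $\pi$-periodic with mean zero. So there is a $\pi$-periodic Lipschitz function $J$ with
$$J'=-zh^{-q},\qquad\int_0^{2\pi}hJ=0 .$$
Write $J_i=J(\theta_i)$. Summation by parts and the Cauchy–Schwarz inequality give
$$S=-\int_0^{2\pi}zJ'=\sum_i(z_{i+1}-z_i)J_i\le\mathcal D(z)^{1/2}\Big(\sum_i\frac{J_i^2}{c_i}\Big)^{1/2}. \tag{10}$$

Let $\beta=h^\sigma J$, so that $\int h^{-s}\beta=0$. On each angular interval, the equation $\tau'=-1-\tau^2$ gives
$$h^qJ'^2=h^{-s}(\beta'-\sigma\tau\beta)^2=h^{-s}(\beta'^2-\sigma\beta^2)-\sigma\,(h^{-s}\tau\beta^2)' .$$
We integrate this identity over all the intervals. The left side integrates to $S$, and the jump of $h^{-s}\tau\beta^2$ at $\theta_i$ is $j_ih(\theta_i)^qJ_i^2=J_i^2/c_i$. With the notation $\|f\|^2=\int_0^{2\pi}h^{-s}f^2$, we obtain
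$$S=\|\beta'\|^2-\sigma\|\beta\|^2+\sigma\sum_i\frac{J_i^2}{c_i}. \tag{11}$$

The assumption on $P$ gives $1/(\kappa r)\le h\le1/r$ and $|h'|\le1/r$, so $|\tau|\le\kappa$. By (8), $\|\beta\|^2\le\|\beta'\|^2/\Lambda_\kappa$ with $\Lambda_\kappa>\sigma$. Hence
$$\sqrt S=\|\beta'-\sigma\tau\beta\|\le(1+\kappa\sqrt\sigma)\|\beta'\|\le3\kappa\|\beta'\|.$$
It follows that
$$\|\beta'\|^2-\sigma\|\beta\|^2\ge\delta S,\qquad\text{where }\ \delta=\frac{1-\sigma/\Lambda_\kappa}{9\kappa^2}\in(0,1).$$
By (11), $\sigma\sum J_i^2/c_i\le(1-\delta)S$. Substituting in (10) gives $\mathcal D(z)\ge\sigma S/(1-\delta)\ge(\sigma+\delta)S$. ∎

### 3.3. From local to global

The next proof follows the method of [P].

**Proposition 6.** *Let $K,L\in\mathcal K_e^2$ both contain $rB$ and lie in $RB$. Put $p=1-\delta(s,2R/r)\in(0,1)$ and $K_t=(1-t)\cdot K+_pt\cdot L$. Then $t\mapsto\nu(K_t)^{p/q}$ is concave on $[0,1]$.*

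**Proof.** Let $U\subset S^1$ be a finite symmetric set containing the coordinate directions. Define
$$g_u(t)=((1-t)h_K(u)^p+th_L(u)^p)^{1/p},\qquad P_t=\{x:\langle x,u\rangle\le g_u(t)\text{ for all }u\in U\},$$
and let $\Phi(t)=\nu(P_t)$. Then $rB\subset P_t\subset2RB$.

*The function $\Phi$ is $C^1$.* For each $t$, the maximum of $\langle u,e_\theta\rangle/g_u(t)$ over $u\in U$ is attained at a unique $u=u(t,\theta)$ for all but finitely many $\theta$. Dominated convergence in the polar formula gives
$$\Phi'(t)=\int_0^{2\pi}\rho_{P_t}(e_\theta)^q\,\frac{g'_{u(t,\theta)}(t)}{g_{u(t,\theta)}(t)}\,d\theta .$$
A second application of dominated convergence shows that this is continuous in $t$.

*The set of edge normals changes only finitely often.* For linearly independent $u,u'\in U$, let $x_{uu'}(t)$ be the intersection point of the corresponding two lines. Consider the finitely many functions
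$$t\mapsto g_v(t)-\langle x_{uu'}(t),v\rangle,\qquad v\in U.$$
Their signs determine which of the points $x_{uu'}(t)$ are vertices of $P_t$, which of them coincide, and on which lines they lie. So these signs determine the set of edge normals.

Each of these functions is real-analytic near $[0,1]$. It therefore either vanishes identically or has finitely many zeros in $[0,1]$. Thus, after finitely many points are removed, $[0,1]$ splits into open intervals on which the set of edge normals is constant.

*Concavity on each interval.* Fix $t$ in such an interval. Let $u_i$ be the edge normals of $P_t$, and put $z_i=g_{u_i}'(t)/g_{u_i}(t)$. Since $g_u^p$ is affine, $g_{u_i}''/g_{u_i}=(1-p)z_i^2$. By (9) applied to $P=P_t$,
$$\Phi'=\sum_im_iz_i,\qquad\Phi''=(q-p)\sum_im_iz_i^2-\mathcal D(z).$$
As $q-p=q-1+\delta$, Lemma 5 gives $\Phi''\le(1-p/q)\,\Phi'^2/\Phi$. This says that $(\Phi^{p/q})''\le0$.

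The derivative of $\Phi^{p/q}$ is continuous on $[0,1]$ and nonincreasing on each interval. Hence $\Phi^{p/q}$ is concave on $[0,1]$.

Finally, let $U$ run through an increasing sequence of such sets with dense union. Then $P_t$ decreases to $K_t$, and concavity passes to the limit. ∎

**Corollary 7.** *For $0<s<2$, the measure $|x|^s\,dx$ on $\mathbb R^2$ is good.*

**Proof.** Let $\nu(K)=\nu(L)$, $0<\lambda<1$, and $M=(1-\lambda)K+\lambda L$. With $p<1$ as in Proposition 6, we have $K_\lambda\subset M$. Hence $\nu(M)\ge\nu(K_\lambda)\ge\nu(K)$.

If $\nu(M)=\nu(K)$, then $M=K_\lambda$, and therefore
$$(1-\lambda)h_K+\lambda h_L\le((1-\lambda)h_K^p+\lambda h_L^p)^{1/p}.$$
Since $p<1$, this forces $h_K=h_L$. This proves (2). ∎

## 4. Adding variables

**Lemma 8.** *Let $1\le k<n$. If $d\nu=|y|^s\,dy$ is good on $\mathbb R^k$, then $d\mu=|y|^s\,dy\,dy'$ is good on $\mathbb R^k\times\mathbb R^{n-k}$.*

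**Proof.** For $K\in\mathcal K_e^n$, let $f_K(y)=\operatorname{vol}_{n-k}\{y':(y,y')\in K\}$. This function is even, upper semicontinuous and log-concave. It is maximal at $0$ and continuous near $0$. Put
$$t_K=-\log f_K(0),\qquad K[t]=\{f_K\ge e^{-t}\}.$$
The set $K[t]$ is empty for $t<t_K$, and it is a symmetric convex body for $t>t_K$. With $F_K(t)=e^{-t}\nu(K[t])$, we have
$$\mu(K)=\int_{t_K}^\infty F_K(t)\,dt,\qquad \operatorname{vol}_n(K)=\int_{t_K}^\infty e^{-t}\operatorname{vol}_k(K[t])\,dt. \tag{12}$$

Let $M=(1-\lambda)K+\lambda L$ with $0<\lambda<1$. For $t_0>t_K$ and $t_1>t_L$, put $\bar t=(1-\lambda)t_0+\lambda t_1$. The classical Brunn–Minkowski inequality in the fibres gives $\bar t>t_M$ and
$$M[\bar t]\supset(1-\lambda)K[t_0]+\lambda L[t_1].$$
By (3),
$$F_M(\bar t)\ge F_K(t_0)^{1-\lambda}F_L(t_1)^\lambda, \tag{13}$$
and equality forces $K[t_0]=L[t_1]=M[\bar t]$. Taking $L=K$ shows that $F_K$ is log-concave, hence continuous, on $(t_K,\infty)$.

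Now assume $\mu(K)=\mu(L)=m$. For $0<u<1$, define $t_0(u)$ and $t_1(u)$ by
$$\int_{t_K}^{t_0(u)}F_K=\int_{t_L}^{t_1(u)}F_L=mu .$$
These are $C^1$ diffeomorphisms onto $(t_K,\infty)$ and $(t_L,\infty)$, with $t_0'=m/F_K(t_0)$ and $t_1'=m/F_L(t_1)$. By (13) and the arithmetic–geometric mean inequality,
$$\mu(M)\ge\int_0^1F_M(\bar t)\,\bar t\,'\,du\ge\int_0^1\big(F_K(t_0)t_0'\big)^{1-\lambda}\big(F_L(t_1)t_1'\big)^\lambda\,du=m. \tag{14}$$

Suppose that $\mu(M)=m$. Then for almost every $u$ we have $t_0'=t_1'$ and $K[t_0]=L[t_1]=M[\bar t]$. The first equality gives $F_K(t_0)=F_L(t_1)$, and the second then gives $t_0=t_1$. In particular, $t_K=t_L$. Equality in the first step of (14) gives $t_M=t_K$.

Thus $K[t]=L[t]=M[t]$ for almost every $t$. By (12), the bodies $K$, $L$ and $M$ have the same volume. The equality case of the classical Brunn–Minkowski inequality [S, Theorem 7.1.1] shows that $K$ and $L$ are translates. Both are symmetric, so $K=L$. This proves (2). ∎

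Goodness is invariant under invertible linear changes of variables. Corollary 7 and Lemma 8 therefore give the following.

**Corollary 9.** *The measure $\mu_\Sigma$ is good if $\Sigma$ has rank one, or if $\Sigma$ has rank two and $0<s<2$.*

## 5. Reduction to rank two

In this section, all integrals are over $S^{n-1}$.

**Lemma 10 (localization).** *Let $s>0$ and $g,\phi\in C(S^{n-1})$. Suppose that some nonzero positive semidefinite matrix $\Sigma$ satisfies*
$$\int g\,w_\Sigma=0,\qquad\int\phi\,w_\Sigma\le0. \tag{15}$$
*Then (15) is also satisfied by a nonzero positive semidefinite matrix of rank at most two. If $s=2$, it is satisfied by one of rank one.*

**Proof.** Let $\mathcal S$ be the compact set of positive semidefinite matrices of trace one. The normalized weight $\hat w_\Sigma=w_\Sigma/\int w_\Sigma\in C(S^{n-1})$ depends continuously on $\Sigma$ and is unchanged when $\Sigma$ is rescaled.

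For $\ell=1,2,\dots$, define
$$\mathcal F_\ell(f)=\int\phi f+\ell\Big(\int gf\Big)^2-\frac1\ell\int f^2,$$
and let $\Sigma_\ell$ minimize $\mathcal F_\ell(\hat w_\Sigma)$ over $\mathcal S$. By hypothesis, the minimum is at most $0$. The normalized weights are uniformly bounded, so for some $C$ independent of $\ell$,
$$\Big(\int g\,\hat w_{\Sigma_\ell}\Big)^2\le\frac C\ell,\qquad\int\phi\,\hat w_{\Sigma_\ell}\le\frac C\ell .$$
Every limit point of $(\Sigma_\ell)$ therefore satisfies (15). It suffices to show that each $\Sigma_\ell$ has rank at most two.

Suppose that $\Sigma_\ell$ has rank $k\ge3$. Write $\Sigma_\ell=T^{\mathsf T}T$ with $T:\mathbb R^n\to\mathbb R^k$ surjective. For small symmetric $k\times k$ matrices $H$, put
$$w(H)=w_{T^{\mathsf T}(I+H)T},\qquad Z(H)=\int w(H),\qquad f(H)=\frac{w(H)}{Z(H)} .$$
Then $\mathcal F_\ell(f(H))$ has a local minimum at $H=0$. Below, $\partial_H$ denotes the derivative at $0$ in the direction $H$, and $w,Z,f$ denote the values at $0$.

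Where $Tx\ne0$, write $\xi=Tx/|Tx|$ and $H[\xi]=\langle H\xi,\xi\rangle$. Then
$$w(H)(x)=|Tx|^s(1+H[\xi])^{s/2}.$$
Where $Tx=0$, all the functions $w(H)$ vanish. So $H\mapsto w(H)$ is a smooth map into $C(S^{n-1})$, and
$$\partial_Hw=\tfrac s2\,w\,H[\xi],\qquad\partial_H^2w=\tfrac s2\big(\tfrac s2-1\big)\,w\,H[\xi]^2. \tag{16}$$

*Choice of directions.* There is a symmetric matrix $G$ with $\int g\,\partial_Hf=\operatorname{tr}(GH)$ for all $H$. Work in an orthonormal basis of $\mathbb R^k$ in which $G$ is diagonal. Since $k\ge3$, there is a nonzero matrix $D=\operatorname{diag}(d_1,\dots,d_k)$ with
$$\operatorname{tr}D=\operatorname{tr}(GD)=0.$$

Let $\mathcal H$ be the list consisting of $D$ and the off-diagonal matrices $H_{ij}$, $i<j$, defined by $H_{ij}[\xi]=(d_i-d_j)\xi_i\xi_j$. Then
$$\int g\,\partial_Hf=0\qquad\text{for every }H\in\mathcal H. \tag{17}$$
For $|\xi|=1$, Lagrange's identity gives
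$$\sum_{H\in\mathcal H}H[\xi]^2=\Big(\sum_id_i\xi_i^2\Big)^2+\sum_{i<j}(d_i-d_j)^2\xi_i^2\xi_j^2=\sum_id_i^2\xi_i^2=D^2[\xi].$$
By (16), it follows that $\sum_{\mathcal H}\partial_H^2w=\partial_Ew$ with $E=(\frac s2-1)D^2$. Integrating, $\sum_{\mathcal H}\partial_H^2Z=\partial_EZ$. Differentiating $w(H)=Z(H)f(H)$ twice now yields
$$\sum_{H\in\mathcal H}\partial_H^2f=\partial_{E'}f,\qquad\text{where }\ E'=E-\frac2Z\sum_{H\in\mathcal H}(\partial_HZ)\,H. \tag{18}$$

*The contradiction.* By the chain rule, (17) and (18),
$$\sum_{H\in\mathcal H}\partial_H^2(\mathcal F_\ell\circ f)=\partial_{E'}(\mathcal F_\ell\circ f)-\frac2\ell\sum_{H\in\mathcal H}\int(\partial_Hf)^2 .$$
At a local minimum, the left side is nonnegative and the first term on the right vanishes. Hence $\partial_Df\equiv0$. But
$$\partial_Df=f\cdot\Big(\frac s2D[\xi]-\frac{\partial_DZ}Z\Big),$$
so $D[\xi]$ is constant on $S^{k-1}$. This is impossible, because $D\ne0$ and $\operatorname{tr}D=0$. The first assertion is proved.

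*The case $s=2$.* Suppose that (15) holds for $w_\Sigma=|Tx|^2$, with $T:\mathbb R^n\to\mathbb R^2$ surjective. We use the classical device of choosing balanced orthogonal axes (compare [H]). For every $\theta$,
$$|Tx|^2=\langle Tx,e_\theta\rangle^2+\langle Tx,e_{\theta+\pi/2}\rangle^2 .$$
The integrals of $g$ against the two summands are opposite, and they are interchanged when $\theta$ increases by $\pi/2$. So both vanish for some $\theta$. For that $\theta$, at least one summand has nonpositive integral against $\phi$. ∎

**Proof of Theorem 1.** Suppose that (2) fails for $\mu_\Sigma$. Then there are bodies $K\ne L$ and $M=(1-\lambda)K+\lambda L$, with $0<\lambda<1$, such that
$$\mu_\Sigma(K)=\mu_\Sigma(L)\ge\mu_\Sigma(M).$$
In polar coordinates, this is exactly (15) with
$$g=\rho_K^{n+s}-\rho_L^{n+s},\qquad\phi=\rho_M^{n+s}-\rho_K^{n+s}.$$
By Lemma 10, the same bodies violate (2) for a matrix of rank at most two, and for a matrix of rank one if $s=2$. This contradicts Corollary 9. ∎

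## 6. Consequences and sharpness

### Proof of Theorem 2: the positive statements

Let $p\ge1$ and $n<q\le n+2$. By homogeneity, it suffices to prove (a) when $\widetilde V_q(K)=\widetilde V_q(L)$. In that case it follows from Theorem 1, because the $L_p$ combination contains the Minkowski combination.

For (b), we use the variational formula of [HLYZ]:
$$\frac d{dt}\Big|_{t=0^+}\widetilde V_q(K+tL)=q\int\frac{h_L}{h_K}\,d\widetilde C_q(K,\cdot).$$
By Theorem 1, the function $\psi(t)=\widetilde V_q(K+tL)^{1/q}$ is concave, and
$$\psi'(0^+)\ge\psi(1)-\psi(0)\ge\widetilde V_q(L)^{1/q}.$$
The last inequality is strict unless $K$ and $L$ are dilates. The measure $\widetilde C_q(K,\cdot)$ has total mass $\widetilde V_q(K)$, so Jensen's inequality gives
$$\int h_L^p\,d\widetilde C_{p,q}(K,\cdot)\ge\widetilde V_q(K)^{1-p/q}\,\widetilde V_q(L)^{p/q}, \tag{19}$$
with equality only for dilates.

Suppose that $\widetilde C_{p,q}(K,\cdot)=\widetilde C_{p,q}(L,\cdot)$. Then the left side of (19) equals $\widetilde V_q(L)$, so $\widetilde V_q(L)^{1-p/q}\ge\widetilde V_q(K)^{1-p/q}$. Interchanging $K$ and $L$ shows that equality holds, so the bodies are dilates. Since $\widetilde C_{p,q}$ is homogeneous of degree $q-p$, they coincide if $p\ne q$.

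### Proof of Theorem 2: the negative statements

Let $s=q-n>0$ and $p>0$. Fix a nonzero positive semidefinite $\Sigma$ that is invariant under interchanging $x_1$ and $x_2$. Put
$$Q_b=\prod_i[-b_i,b_i],\qquad\Phi_\varepsilon(b)=\mu_{\Sigma+\varepsilon I}(Q_b),\qquad\Delta=\Big\{b\in[0,\infty)^n:\sum_ib_i^p=1\Big\}.$$
All maximizers of $\Phi_\varepsilon$ on $\Delta$ have positive coordinates. We first show that (a) and (b) both fail under the following assumption:

$(*)$ No maximizer of $\Phi_0$ on $\Delta$ has $b_1=b_2$.

By compactness, $(*)$ also holds for $\Phi_\varepsilon$ when $\varepsilon>0$ is small. Fix such an $\varepsilon$, and let $K_b=(\Sigma+\varepsilon I)^{1/2}Q_b$. Then $\widetilde V_q(K_b)$ is a constant multiple of $\Phi_\varepsilon(b)$. Let $b$ be a maximizer, and let $b'\ne b$ be the maximizer obtained by interchanging its first two coordinates.

The $L_p$ midpoint of $K_b$ and $K_{b'}$ lies in $K_{b''}$, where $(b_i'')^p=\frac12(b_i^p+(b_i')^p)$. Since $b''\in\Delta$ and $b_1''=b_2''$, statement (a) fails.

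The measure $\widetilde C_{p,q}(K_b,\cdot)$ is carried by the facet normals, which do not depend on $b$. Its mass at either normal of the $i$-th pair is $b_i^{1-p}\partial_i\Phi_\varepsilon(b)$ times a constant independent of $b$. At every maximizer, Lagrange multipliers and Euler's identity give
$$b_i^{1-p}\partial_i\Phi_\varepsilon(b)=q\max_\Delta\Phi_\varepsilon\qquad\text{for all }i.$$
So $K_b$ and $K_{b'}$ have the same measure, although they are not dilates. Thus (b) fails.

It remains to verify $(*)$ in the two relevant cases. By homogeneity in $(b_1,b_2)$, it suffices to find a perturbation of $(b_1,b_2)=(1,1)$ that preserves $b_1^p+b_2^p$ and increases $\Phi_0$.

*The case $0<p<1$, $s>0$.* Take $w_\Sigma=|x_1+x_2|^s$. Then $\Phi_0(b)$ is a constant multiple of
$$b_3\cdots b_n\big((b_1+b_2)^{s+2}-|b_1-b_2|^{s+2}\big).$$
For $b_1=(1+t)^{1/p}$ and $b_2=(1-t)^{1/p}$, we have
$$b_1+b_2=2+\frac{1-p}{p^2}t^2+O(t^4),\qquad|b_1-b_2|^{s+2}=o(t^2).$$
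So $\Phi_0$ increases for small $t\ne0$.

*The case $p=1$, $s>2$.* Here the failure of (a) is due to [LWZ]. Take $w_\Sigma=(x_1^2+x_2^2)^{s/2}$. Then
$$\frac{d^2}{dt^2}\Big|_{t=0}\int_0^{1+t}\!\!\int_0^{1-t}(x^2+y^2)^{s/2}\,dy\,dx=2\Big(s\int_0^1(1+y^2)^{s/2-1}\,dy-2^{s/2}\Big).$$
This is positive, because $1+y^2>2y$ on $[0,1)$ and $s>2$. The first derivative vanishes by symmetry, so $(*)$ holds. ∎

### Proof of Corollary 3

Let $\gamma_K(z)=\operatorname{vol}_n(K\cap(K+z))^{1/n}$. This function is even and continuous. For $z\in K-K$ and $z'\in L-L$,
$$\big(K\cap(K+z)\big)+\big(L\cap(L+z')\big)\subset(K+L)\cap(K+L+z+z').$$
The classical Brunn–Minkowski inequality gives $\gamma_{K+L}(z+z')\ge\gamma_K(z)+\gamma_L(z')$. The same argument shows that $\gamma_K$ is concave on $K-K$. Hence
$$\widehat K=\{(z,y)\in\mathbb R^n\times\mathbb R^n:\ z\in K-K,\ 2\|y\|_\infty\le\gamma_K(z)\}$$
belongs to $\mathcal K_e^{2n}$, and $\widehat{K+L}\supset\widehat K+\widehat L$. Moreover,
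$$\int_{\widehat K}|z|^s\,dz\,dy=I_s(K),\qquad\operatorname{vol}_{2n}(\widehat K)=\operatorname{vol}_n(K)^2 .$$
The inequality now follows from Theorem 1 in $\mathbb R^{2n}$, with the weight $|z|^s$.

If equality holds, then $\widehat K$ and $\widehat L$ are dilates and $\widehat{K+L}=\widehat K+\widehat L$. Taking volumes gives
$$\operatorname{vol}_n(K+L)^{1/n}=\operatorname{vol}_n(K)^{1/n}+\operatorname{vol}_n(L)^{1/n},$$
so $K$ and $L$ are homothetic. The converse follows from the homogeneity and translation invariance of $I_s$. ∎
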